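# Complex-Temperature Triple Points of the $d$-Dimensional $Z_N$ Clock Model and their Connection with 1D Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that in every dimension $d\ge1$, and for every sufficiently large $N$, the complex-temperature (CT) phase boundary of the nearest-neighbor $Z_N$ clock model has infinitely many finite-$K$ points where exactly three curves meet. Matveev and Shrock found such points exactly for $d=1$, $N=6$; for standard zero-field models with $d\ge2$ the evidence has been numerical. Our result follows from a universality theorem. Any generic diagram formed by finitely many competing analytic free energies, including any generic local piece of a 1D phase diagram, appears on a small scale, with arbitrarily little distortion, in the CT phase diagram of the $d$-dimensional clock model for all large $N$.

&nbsp;

In this paper we establish the existence of odd intersection points on the complex-temperature phase boundary of the $Z_N$ clock model on the square, simple cubic and all higher hypercubic lattices, for large $N$. The study of partition function zeros began with Yang and Lee [1] for complex field and with Fisher [2] for complex temperature (CT). In the thermodynamic limit the zeros accumulate on a locus ${\cal B}$, which separates regions where the free energy is analytic. A basic question about ${\cal B}$ is the number $n_c$ of curves that can meet at a point.

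For the exactly solved 2D Ising models discussed in Ref. [3], this number is 4. Finite-lattice zeros of the 3D Ising model and the 2D spin 1 Ising model suggest points with $n_c=3$. This led Matveev and Shrock [3] to solve the 1D $Z_6$ clock model, where three leading eigenvalues of the transfer matrix produce four such triple points. They also noted similarities between the 1D and 2D phase diagrams.

Triple points have since become familiar for strips of finite width, where the transfer matrix is still finite [4,5]. On the infinite square lattice, the CT phase diagram of the 3-state Potts model has recently been mapped with tensor networks [6], and the leading zeros of clock models have been computed [7]; these studies are numerical. The closest rigorous work is that of Biskup, Borgs, Chayes, Kleinwaks and Kotecký [8,9], who obtained triple points for the Blume–Capel and Potts models in a complex *field*. Their theory allows any complex parameter, but it starts from a contour representation with several inequivalent competing phases. The clock ferromagnet has no evident representation of this kind. Its ground states are all related by symmetry, and at imaginary coupling all spin configurations have weights of equal modulus. We shall construct such a representation at suitable large imaginary couplings.

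Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$. The spin angles $\theta_x$ take the values $\vartheta_j=2\pi j/N$, and $\theta_e=\theta_x-\theta_{x'}$ for a nearest-neighbor bond $e=\langle xx'\rangle$. With $K=J/(k_BT)$, the partition function is
$$
Z_L(K)=\sum_{\{\theta_x\}}\ \prod_e e^{K\cos\theta_e}. \tag{1}
$$
We define ${\cal B}$ as the set of $K$ such that every neighborhood of $K$ contains zeros of $Z_L$ for infinitely many $L$.

Let $\Omega$ be a Jordan domain with closure in the half-plane ${\rm Re}\,\zeta>0$, and let $F_1,\dots,F_r$ be real $C^1$ functions near $\overline\Omega$. An index $t$ is *dominant* at $\zeta$ if $F_t(\zeta)$ is maximal. The *diagram* ${\cal D}(F)$ is the set of points of $\Omega$ with at least two dominant indices. We call the family *generic* if, at each point of $\overline\Omega$, the gradients of the dominant functions are affinely independent. By the implicit function theorem, ${\cal D}(F)$ then consists of $C^1$ arcs that meet only in threes. By compactness, genericity survives small $C^1$ perturbations. A set of real numbers is *relatively dense* if it meets every interval of some fixed length.

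**Theorem.** *Let $h_1,\dots,h_r$ be holomorphic near $\overline\Omega$, with $({\rm Re}\,h_t)$ generic. Fix $d\ge1$, $\varepsilon>0$ and a real number $K_0$. There are $\delta\in(0,\varepsilon)$, $s>0$ and $N_0$ such that the following holds for every odd $N\ge N_0$ and, if $K_0=0$, for every $N\ge N_0$. For each $y$ in a relatively dense set, there are a harmonic function $F_0$ and a generic family $F_1,\dots,F_r$ with $\|F_t-{\rm Re}\,h_t\|_{C^1(\overline\Omega)}<\varepsilon$ such that, for*
$$
K=K_0+iy+\delta\zeta,\qquad \zeta\in\Omega, \tag{2}
$$
*one has $K\in{\cal B}$ if and only if $\zeta\in{\cal D}(F)$. Off this diagram,*
$$
\lim_{L\to\infty}L^{-d}\ln|Z_L(K)|=F_0(\zeta)+ds\max_{1\le t\le r}F_t(\zeta). \tag{3}
$$

Thus ${\cal B}$ is here also the locus where the free energy is non-analytic, which is the definition used in Ref. [3].

As a first application, take $h_t=e^{-i\phi_t}(\zeta-2)$, $t=1,2,3$, on the disk $|\zeta-2|<1$. The diagram consists of three rays. By choice of the $\phi_t$, the angles between them can be any three numbers in $(0,\pi)$ with sum $2\pi$. The map $(F_1-F_3,F_2-F_3)$ is $C^1$-close to an invertible affine map, so ${\cal D}(F)$ has one triple point, with nearly the same angles. Hence:

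**Corollary.** *For every $d\ge1$ and all $N\ge N_0(d)$, the phase boundary of the $Z_N$ clock model has infinitely many finite-$K$ intersection points with $n_c=3$. For $N$ large enough, their angles can be prescribed to any given accuracy among triples in $(0,\pi)$ with sum $2\pi$.*

Similarly, $h_t=2\bar\zeta_t\zeta-|\zeta_t|^2$ gives the Voronoi diagram of any finite set of points $\zeta_t$, no four of which lie on a circle.

The theorem resembles Voronin's universality theorem for the zeta function [10], with which it shares the use of Kronecker's theorem. It differs from the universality results for spin models in Ref. [11], where a target is encoded in inhomogeneous couplings or in a specially designed interaction. Here the interaction is the usual cosine, and only $N$ and the temperature are chosen.

The proof has three parts. We first show that the clock weight can imitate a prescribed bond weight, up to an error with small Fourier coefficients. We next derive the form of Pirogov–Sinai theory that we need. Finally, we choose a bond weight with $r$ competing phases and absorb the error into the contours.

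For a function $R$ of the $N$ angles, write $\hat R(k)=N^{-1}\sum_jR(\vartheta_j)e^{-ik\vartheta_j}$.

**Lemma 1.** *Let $g\not\equiv0$ be a bounded even complex function on the circle. If $N$ is even, assume also that $g(\vartheta+\pi)=\overline{g(\vartheta)}$. For all large $N$ there are a positive number $\alpha_N=N^{-o(1)}$ and a relatively dense set of $y$ for which every Fourier coefficient of $e^{iy\cos\vartheta}-\alpha_Ng(\vartheta)$ on $Z_N$ has modulus less than $N^{-1/6}$.*

*Proof.* Put $c_j=\cos\vartheta_j$. Let $S$ be the cyclic shift on $\mathbb R^{Z_N}$, let ${\bf 1}_j$ be the unit vectors, and define the integer vectors
$$
v_j=\prod_{p|N}(1-S^{N/p})\,({\bf 1}_j+{\bf 1}_{-j}),
$$
where $p$ runs over primes. Then
$$
\sum_lv_j(l)e^{ik\vartheta_l}=2\cos(k\vartheta_j)\prod_{p|N}(1-e^{2\pi ik/p}).
$$
The product is nonzero exactly when $k$ is prime to $N$. For such $k$, the map $c_j\mapsto\cos(k\vartheta_j)$ is induced by a Galois automorphism. Consequently, for integers $n_j$,
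$$
\sum_jn_jc_j=0\iff\sum_jn_jv_j=0. \tag{4}
$$
Kronecker's theorem states that $(yc_j)_j$ comes arbitrarily close, modulo $2\pi$, to any vector satisfying all the integer relations of the $c_j$, and does so for a relatively dense set of $y$. By (4), it applies to $\varphi_j=v_j\cdot\psi$ for any real vector $\psi$. It therefore suffices to obtain the stated bound with $e^{i\varphi_j}$ in place of $e^{iyc_j}$. We choose $\psi$ at random.

Let $I$ contain one index $j$ for each nonzero value of $|c_j|$. By (4), the $v_j$, $j\in I$, are nonzero and distinct up to sign. Put $D=2^{\omega+1}=N^{o(1)}$, where $\omega$ is the number of primes dividing $N$. Each $v_j$ has at most $D$ nonzero coordinates, and each coordinate is used by at most $D$ of the $v_j$. Join two elements of $I$ if their supports meet. A ball of radius $l$ in this graph has at most $D^{2l}$ elements.

Mark each element of $I$ independently with probability $1/(2D^4)$. Let $A$ be the set of marked elements with no other marked element within distance 2. Then $\Pr(j\in A)\ge1/(4D^4)$. Set
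$$
\alpha_N=\frac1{8D^4\sup|g|},\qquad \gamma_j=\frac{\alpha_Ng(\vartheta_j)}{\Pr(j\in A)},
$$
so that $|\gamma_j|\le\frac12$. Given $A$, draw $\psi\in[0,2\pi)^N$ with the Riesz product density
$$
\prod_{j\in A}\bigl(1+\gamma_je^{-iv_j\cdot\psi}+\bar\gamma_je^{iv_j\cdot\psi}\bigr)
$$
relative to the uniform distribution. The factors involve disjoint coordinates, and the support of any $v_j$ meets the coordinates of at most one factor. Hence, for $j\in I$, the conditional mean of $e^{i\varphi_j}$ is $\gamma_j$ if $j\in A$ and zero otherwise. Its unconditional mean is $\alpha_Ng(\vartheta_j)$.

This formula extends to all $j$ with $c_j\ne0$. Indeed, $c_j=c_l$ means $\vartheta_j=\pm\vartheta_l$ and gives $\varphi_j=\varphi_l$. Likewise $c_j=-c_l$ means that $N$ is even and $\vartheta_j=\pi\pm\vartheta_l$, and gives $\varphi_j=-\varphi_l$. At most two indices have $c_j=0$.

We can generate $\psi$ from independent data: the marks, one sample from the $j$th factor for each $j\in I$, and one uniform variable for each coordinate. Then $\varphi_j$ is independent of the collection of all $\varphi_l$ at graph distance greater than 6. In the fourth moment of a centered Fourier coefficient of $(e^{i\varphi_j})$, only $N^{2+o(1)}$ quadruples of indices contribute, so this moment is at most $N^{-2+o(1)}$. The probability that any of the $N$ centered coefficients exceeds $N^{-1/5}$ is thus at most $N^{-1/5+o(1)}$. The indices with $c_j=0$ add only $O(1/N)$, so a suitable $\psi$ exists. $\square$

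We turn to contour models, for $d\ge2$. Two sites *touch* if their $\ell^\infty$ distance is 1, and connectedness of sets of sites refers to this relation. A *labeling* assigns to each site one of $0,1,\dots,r$, in such a way that touching sites with nonzero labels agree. A *contour* $Y$ is a component of the set labeled 0, together with the labels of the sites touching it. Let $|Y|$ be its number of sites. Its *diameter* is the side, counted in sites, of the smallest cube containing it. It is *short* if this is at most $L/4$, and *long* otherwise. With $\Lambda_t$ the set labeled $t$, consider
$$
{\cal Z}_L=\sum_{\rm labelings}\ \prod_{t=1}^re^{q_t|\Lambda_t|}\prod_Y\rho(Y), \tag{5}
$$
where the weights of short contours are translation invariant and independent of $L$.

**Lemma 2.** *Let $O$ be an open disk containing $\overline\Omega$. There is a constant $\tau=\tau(d,r,\Omega,O)$ with the following property. Suppose that $q_t$ and $\rho(Y)$ are holomorphic on $O$, with*
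$$
|q_t|\le1,\qquad|q_t'|\le1,\qquad|\rho(Y)|\le\eta e^{-\tau|Y|} \tag{6}
$$
*for some $\eta\le1$. Then there are complex $C^1$ functions $f_t$ near $\overline\Omega$ with $|f_t-q_t|\le\eta$ and $|\nabla(f_t-q_t)|\le\eta$. Moreover, ${\cal Z}_Le^{-L^df_t}\to1$ uniformly on compact subsets of the part of $\Omega$ where $t$ alone maximizes ${\rm Re}\,f_t$.*

This is a version of the theory of Zahradník, Borgs, Imbrie and Kotecký [12], as developed in Ref. [9], and the method of proof is theirs. We give the argument because Ref. [9] is formulated for finite-range interactions, with constants that depend on the number of spin states.

*Proof.* We use the standard geometry of contours [9,13]. The labels touching a contour in $\mathbb Z^d$, or a short contour in $\Lambda$, are constant on each component of its complement. We call $Y$ a $t$-contour if the exterior label is $t$. Write ${\rm Int}_{t'}Y$ for the union of the interior components with label $t'$, ${\rm Int}\,Y$ for the whole interior, and $V(Y)=Y\cup{\rm Int}\,Y$. Say that $Y$ is *in* $V$ if $V(Y)$ and all sites touching it belong to $V$. Let $\partial V$ be the set of sites of $V$ touching its complement. If $Y$ has diameter $n$, then
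$$
n\le|Y|,\qquad|V(Y)|\le n|Y|,\qquad\sum_{t'}|\partial\,{\rm Int}_{t'}Y|\le3^d|Y|,
$$
and contours in ${\rm Int}\,Y$ have diameter at most $n-4$.

Let $Z_t(V)$ be the sum (5) in a finite set $V$, with exterior label $t$ and all contours in $V$. For weights $w$ on $t$-contours, let $\Xi_w(V)$ be the sum of $\prod w(Y)$ over families of disjoint, mutually nontouching $t$-contours in $V$. Summing recursively over external contours gives
$$
Z_t(V)=e^{q_t|V|}\,\Xi_W(V),\qquad W(Y)=\rho(Y)e^{-q_t|Y|}\prod_{t'}\frac{Z_{t'}({\rm Int}_{t'}Y)}{Z_t({\rm Int}_{t'}Y)}, \tag{7}
$$
provided the denominators do not vanish.

The cluster expansion [13,14] gives a constant $\tau_0(d,r)$ with the following property. On translation-invariant weights with $\|w\|_0:=\sup_Ye^{\tau_0|Y|}|w(Y)|\le1$, there is an analytic, 1-Lipschitz function $p(w)$, with $p(0)=0$, such that
$$
\bigl|\ln\Xi_w(V)-p(w)|V|\bigr|\le|\partial V|. \tag{8}
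$$
For $V\subset\Lambda$ and short contours, (8) holds with an additional error that tends to zero uniformly as $L\to\infty$. Put $\tau'=\tau-3-3^{d+1}$, and take $\tau$ so large that $\tau'\ge\tau_0+5+3^d$.

Choose smooth functions $0\le\chi_n\le1$, equal to 1 on $(-\infty,\frac1{n+1}]$ and to 0 on $[\frac1n,\infty)$, with $|\chi_n'|\le4n^2$. Start with $f_t^0=q_t$. For a $t$-contour of diameter $n$, set
$$
w(Y)=W(Y)\prod_{t'}\chi_n\bigl({\rm Re}(f_{t'}^{n-1}-f_t^{n-1})\bigr),
$$
with $w(Y)=0$ if the product vanishes. Let $w_t^n$ be the restriction of $w$ to $t$-contours of diameter at most $n$, and put
$$
f_t^n=q_t+p(w_t^n),\qquad \bar f^n=\max_t{\rm Re}f_t^n,\qquad\Delta_t^n=\bar f^n-{\rm Re}f_t^n .
$$
Let $Z_t^n(V)$ be $Z_t(V)$ restricted to diameters at most $n$. We prove by induction on $n$, at each point of $O$, that

(a) if a $t$-contour $Y$ has diameter $n$ and $\Delta_t^{n-1}\le n^{-1}+n^{-2}$, then $W(Y)$ is defined and $|W(Y)|\le\eta e^{-\tau'|Y|}$;

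(b) $|Z_t^n(V)|\le\exp(\bar f^n|V|+2|\partial V|)$ for all $t$ and finite $V\subset\mathbb Z^d$.

Statement (b) is trivial for $n=0$. Once (a) is known up to $n$, the Lipschitz bound gives $|f_t^n-f_t^{l-1}|\le e^{-3l}$ for $1\le l\le n$. Since $2e^{-3l}\le\frac1{l+1}-\frac1{l+2}$, it follows that
$$
\Delta_t^n\le\frac1{l+2}\quad\Longrightarrow\quad w=W\ \text{ on $t$-contours of diameter } l. \tag{9}
$$

To prove (a) at step $n$, apply (9) at step $n-1$. It covers all $t$-contours in ${\rm Int}\,Y$, since they have $l\le n-4$. We may therefore bound the denominators in (7) from below by (8), and the numerators from above by (b) at step $n-1$. This gives
$$
|W(Y)|\le\eta\exp\bigl(-(\tau-1-3^{d+1})|Y|+\Delta_t^{n-1}|{\rm Int}\,Y|\bigr)\le\eta e^{-\tau'|Y|}.
$$

To prove (b), we use a further induction on $|V|$. Put $\Delta=\Delta_t^n$. Call a $t$-contour of diameter $l\le n$ *stable* if $\Delta\le1/(l+2)$, and *unstable* otherwise. Every $t$-contour inside a stable one is stable. An unstable contour has $e^{-3l}\le\Delta/4$, so deleting the unstable contours changes $p(w_t^n)$ by at most $\Delta/4$.

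Fix the family ${\cal Y}$ of unstable external contours, and let ${\rm Ext}=V\setminus\bigcup_{Y\in{\cal Y}}V(Y)$. Sum over the stable contours in Ext using (7)–(9), and bound the interiors by induction. Since $|\bar f^n|\le2$, we obtain
$$
|Z_t^n(V)|\le e^{\bar f^n|V|+|\partial V|}\sum_{\cal Y}e^{-\Delta|{\rm Ext}|/2}\prod_{Y\in{\cal Y}}e^{-\tau'|Y|}. \tag{10}
$$
Now let $w_*(Y)=e^{-(\tau_0+3)|Y|}$ on unstable contours, and zero on the others. Then $p_*=p(w_*)$ satisfies $0\le p_*\le\min(1,\Delta/4)$. Apply (8) to both sides of the identity
$$
\Xi_{w_*}(V)=\sum_{\cal Y}\prod_{Y\in{\cal Y}}w_*(Y)\,\Xi_{w_*}({\rm Int}\,Y)
$$
and cancel $e^{p_*|V|}$. The result is
$$
\sum_{\cal Y}e^{-\Delta|{\rm Ext}|/4}\prod_{Y\in{\cal Y}}e^{-(\tau'-1)|Y|}\le e^{|\partial V|}. \tag{11}
$$
Together with (10), this proves (b).

For the derivatives, fix $0<\varrho\le1/4$ with $2\varrho<{\rm dist}(\overline\Omega,O^c)$. Let $O_n$ be the set of points at distance greater than $2\varrho n/(n+1)$ from $O^c$. Suppose that all $f_t^{n-1}$ are $C^1$ on $O_{n-1}$, with gradients at most 2. Let $\zeta\in O_n$, and let $Y$ be a $t$-contour of diameter $n$. If $\Delta_t^{n-1}(\zeta)>1/n$, then $w(Y)$ vanishes near $\zeta$. Otherwise (a) applies on the whole disk of radius $\varrho/n^2$ about $\zeta$, where $W(Y)$ is therefore holomorphic. Cauchy's estimate gives
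$$
|\nabla w(Y)|\le(16r+\varrho^{-1})\,n^2\eta e^{-\tau'|Y|}\le\eta e^{-(\tau_0+3)|Y|}
$$
for large $\tau$. Hence $|\nabla(f_t^n-q_t)|\le\eta$ on $O_n$, which continues the induction. The $w_t^n$ and their gradients converge uniformly in $\|\cdot\|_0$ near $\overline\Omega$. Thus $f_t=\lim f_t^n$ is $C^1$ and obeys the stated bounds.

Finally, take $n=\lfloor L/4\rfloor$, and work on a compact set where $t$ alone is dominant. Labelings with no long contour contribute $\sum_{t'}Z_{t'}^n(\Lambda)$. For large $L$ we have $\Delta_t^n=0$, so (7)–(9) give $Z_t^n(\Lambda)=e^{L^df_t+o(1)}$.

The bounds (10), (11) and (b) hold for $V\subset\Lambda$ up to factors $1+o(1)$. For $t'\ne t$ the gap $\Delta=\Delta_{t'}^n$ is bounded away from zero. Since $L^d\le|{\rm Ext}|+L\sum|Y|$, the factor $e^{-\Delta|{\rm Ext}|/4}\prod e^{-|Y|}$ left over between (10) and (11) is at most $e^{-L^{d-1}}$ for large $L$. These terms are therefore negligible.

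In the remaining labelings, fix the long contours and apply (b) to each component of their complement. The number of contours of size $j$ through a given site is at most $c^j$, with $c=c(d,r)$. The total, relative to $|e^{L^df_t}|$, is at most
$$
(1+o(1))\Bigl[\exp\Bigl(L^d\sum_{j>L/4}c^je^{-\tau'j}\Bigr)-1\Bigr],
$$
which tends to zero if $\tau$ is large. $\square$

We now choose the bond weight. Extend $h_t$ to the mirror image of $\overline\Omega$ by $h_t(-\bar\zeta)=\overline{h_t(\zeta)}$. By Runge's theorem and symmetrization, there are polynomials
$$
H_t(\zeta)=\sum_{m=0}^{m_0}h_{tm}(i\zeta)^m,\qquad h_{tm}\ \text{real},
$$
within $\varepsilon/2$ of the $h_t$ in $C^1(\overline\Omega)$. Put $z=\delta\zeta$ and $s=\delta^{2m_0+3}$, and define
$$
T_t(\vartheta)=\sum_mh_{tm}\,m!\,(2i/\delta)^m\cos m\vartheta,\qquad P_t(\vartheta)=\prod_{l=1}^{n_f}\bigl(1+2\xi\cos k_{tl}\vartheta\bigr),
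$$
$$
g=\sum_{t=1}^r(1+sT_t)P_t . \tag{12}
$$
Here $\xi>0$, and the $k_{tl}$ are the powers $\Gamma,\Gamma^2,\dots,\Gamma^{rn_f}$ of a large even integer $\Gamma$. The function $g$ has both symmetries required in Lemma 1.

The sum over $t$ will give each bond a color. The factors of $P_t$ act as $n_f$ weakly coupled rotor fields living on the bonds of color $t$. Integrating them out favors plaquettes of a single color; this device is borrowed from the induced gauge actions of Bander and Hamber [15]. The factor $1+sT_t$ gives color $t$ the desired dependence on temperature.

The parameters will be fixed in this order: a small constant $b$; then $\delta$; then $n_f$ and $\xi$; then an error tolerance $\nu$; then a truncation order $M>m_0$ and $\Gamma>4d(M+m_0)$; and last $N>\Gamma^{rn_f+1}$. All estimates are uniform on a fixed disk slightly larger than $O$. The constants in $O(\cdot)$, and $c_1,c_2$ below, do not depend on $\delta$ or on the later parameters.

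Let $\|\cdot\|$ denote the sum of the moduli of the Fourier coefficients of a function of one or several angles. This norm is submultiplicative, and averaging over some of the angles does not increase it. Define
$$
U_0=\sum_{m=0}^M\frac{(z\cos\vartheta)^m}{m!},\qquad U_t=U_0(1+sT_t)\quad(t\ge1).
$$
For $0\le t\le r$ write $U_t=a_t(1+u_t)$, where $a_t$ is a constant and $u_t$ has mean zero. Then $a_t=1+O(\delta)$ and $\|u_t\|=O(\delta)$. For $m\le m_0$, the mean of $(U_0/a_0)\cos m\vartheta$ is $\mu_m=(z/2)^m/m!+O(z^{m+1})$. Hence
$$
q_t:=d\ln(a_t/a_0)=ds\,\bigl(H_t(\zeta)+O(\delta)\bigr). \tag{13}
$$
By Cauchy's estimate, (13) also holds in $C^1(O)$.

Apply Lemma 1 to $e^{-K_0\cos\vartheta}g$. For the resulting values of $y$, and $K$ as in (2), we have the exact identity
$$
e^{K\cos\vartheta}=\alpha_Na_0\Bigl[\sum_{t=1}^r\frac{a_t}{a_0}(1+u_t)P_t+R\Bigr], \tag{14}
$$
where $R=R_1+R_2$ and
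$$
R_1=\frac{e^{(K_0+z)\cos\vartheta}}{\alpha_Na_0}\bigl(e^{iy\cos\vartheta}-\alpha_Ne^{-K_0\cos\vartheta}g\bigr),\qquad R_2=\frac{(e^{z\cos\vartheta}-U_0)\,g}{a_0}.
$$
We have $\sup|R_2|\to0$ as $M\to\infty$, uniformly in $\Gamma$ and $N$. The function $R_1$ is not small pointwise, but $\sup|R_1|\le N^{o(1)}$ and $\max|\hat R_1|\le N^{-1/6+o(1)}$.

Let $\langle\cdot\rangle$ be the average over independent uniform spins. We claim that, given $\nu>0$, for large $M$ and then large $N$,
$$
\Bigl|\Bigl\langle G\prod_{e\in E}R(\theta_e)\Bigr\rangle\Bigr|\le\nu^{|E|}\,\|G\| \tag{15}
$$
for every set $E$ of bonds and every function $G$ of the spins.

It suffices to take $G=\prod_xe^{im_x\theta_x}$. Expand $R=R_1+R_2$, and let $E_1$ be the set of bonds carrying $R_1$. A greedy choice gives at least $|E_1|/(8d^2)$ bonds of $E_1$, no two of which share a site or are joined by a lattice bond. Fix all spins that are not on the chosen bonds. The remaining average factorizes into terms $\langle G_1(\theta_x)R_1(\theta_x-\theta_{x'})G_2(\theta_{x'})\rangle$. By Parseval's identity, each is at most $\max|\hat R_1|\sup|G_1|\sup|G_2|$ in modulus. Bounding all other bonds by their suprema and summing over $E_1$ gives
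$$
\bigl(N^{-1/(48d^2)+o(1)}+\sup|R_2|\bigr)^{|E|},
$$
which proves (15).

Assume now that $d\ge2$ and $L\ge5$. Insert (14) in (1), and give each bond a color $\sigma_e\in\{0,1,\dots,r\}$, with color 0 standing for $R$:
$$
Z_L=N^{L^d}(\alpha_Na_0)^{dL^d}\sum_\sigma\prod_e\frac{a_{\sigma_e}}{a_0}\ \Bigl\langle\prod_{\sigma_e=0}R(\theta_e)\prod_{\sigma_e\ne0}\bigl[(1+u_{\sigma_e})P_{\sigma_e}\bigr](\theta_e)\Bigr\rangle. \tag{16}
$$
Let $X$ be the set of endpoints of bonds of color 0. We first average the last product over the spins outside $X$. At such a site the total frequency has the form $\sum_{j=0}^{rn_f}n_j\Gamma^j$ with $|n_j|<\Gamma/2$. It vanishes modulo $N$ only if every $n_j$ vanishes. The average therefore factorizes exactly into $rn_f+1$ *layers*. The slow layer has bond factors $1+u_{\sigma_e}$ on bonds of nonzero color. Layer $(t,l)$ has factors $1+2\xi\cos k_{tl}\theta_e$ on bonds of color $t$.

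Expand each layer in the deviations of its bond factors from 1. This gives a gas of connected bond sets $\gamma$ with no sites in common, whose activities $w_\gamma$ are functions of the spins in $X\cap\gamma$. By Ref. [14] there is $b_*(d)>0$ such that, if $\|w_\gamma\|\le b_1^{|\gamma|}$ with $b_1\le b_*$, the partition function of the gas is
$$
\exp\sum_C\Phi_C,\qquad\|\Phi_C\|\le(b_1/b_*)^{|C|}. \tag{17}
$$
Here $\Phi_C$ is the sum of the clusters whose union is the connected bond set $C$. The bound uses only absolute convergence at $b_*$ and the fact that each such cluster has at least $|C|$ bonds. It therefore holds for our submultiplicative norm.

With $\tau$ from Lemma 2, put $\kappa=\tau+1+d\ln(2r+2)$. Fix $b$ so small that $\beta=2b/b_*$ satisfies
$$
\sum_{C\ni x}(\beta e^{2\kappa})^{|C|}\le1, \tag{18}
$$
where the sum is over connected bond sets containing a given site.

We compare the slow layer with the reference layer that has $1+u_0$ on every bond and no fixed spins. Denote its activities and cluster sums by $w_\gamma^0$ and $\Phi_C^0$; they do not depend on $\sigma$. We claim that, for small $\delta$ and $\gamma$ avoiding $X$,
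$$
|w_\gamma-w_\gamma^0|\le c_1s\delta\,b^{|\gamma|}. \tag{19}
$$
To see this, regard $s$ for a moment as a complex variable. For $|s|\le\delta^{m_0+1}$, the activity $w_\gamma$ is analytic and bounded by $b^{|\gamma|}$. At $s=\delta^{2m_0+3}$, the terms of second and higher order thus sum to at most $2s\delta\,b^{|\gamma|}$. The first-order term is
$$
s\sum_{e\in\gamma}\sum_mh_{\sigma_em}\,m!\,(2i/\delta)^m\,\Bigl\langle Q_m(\theta_e)\prod_{e'\in\gamma\setminus e}u_0(\theta_{e'})\Bigr\rangle,\qquad Q_m=\frac{U_0}{a_0}(\cos m\vartheta-\mu_m).
$$
The function $Q_m$ has mean zero, and its $k$th Fourier coefficient vanishes at $z=0$ to order at least $m-|k|$. The $k$th coefficient of $u_0$ vanishes to order at least $|k|$. If the bond $e$ carries frequency $k\ne0$, then at each of its two endpoints the other bonds carry total absolute frequency at least $|k|$. The average therefore vanishes at $z=0$ to order at least $m+1$.

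On a fixed small disk in $z$ we have $\|u_0\|\le b/2$, so the average is $O((b/2)^{|\gamma|})$ there. By Schwarz's lemma it is $O(\delta^{m+1}(b/2)^{|\gamma|})$ at $z=\delta\zeta$. Summing over $e$ and $m$ proves (19).

Next apply (17) to the activities $w_\gamma^0+\lambda(w_\gamma-w_\gamma^0)/(c_1s\delta)$ with $|\lambda|\le1$, and use Schwarz's lemma in $\lambda$. For $C$ avoiding $X$, the slow layer then satisfies
$$
|\Phi_C-\Phi_C^0|\le2c_1s\delta\,\beta^{|C|}. \tag{20}
$$
Put $c_2=2c_1+1$ and $\eta=2c_2s\delta$, taking $\delta$ small enough that $\eta\le1$. Define
$$
J_\square=3^d\kappa+\ln(1/\eta),
$$
and fix $\xi$ in terms of $n_f$ by $n_f\ln(1+2\xi^4)=J_\square$.

In layer $(t,l)$, a set $\gamma$ avoiding $X$ has zero activity unless it has color $t$ and no site of degree one. The only such sets with at most four bonds are plaquettes, with activity $2\xi^4$. Call a plaquette *pure* if its bonds share one nonzero color, and *broken* otherwise. For $C$ avoiding $X$ with $|C|\le4$, the layers $(t,l)$ together contribute $J_\square$ if $C$ is a pure plaquette, and zero otherwise. For $|C|\ge5$ they contribute at most $rn_f(\xi/b)^5\beta^{|C|}$. Since $\xi$ is of order $n_f^{-1/4}$, we can choose $n_f$ so large that $\xi\le b$ and $rn_f(\xi/b)^5\le s\delta$.

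Now set
$$
\Psi_C=\sum_{\rm layers}\Phi_C-\Phi_C^0-J_\square\,{\bf 1}[C\text{ is a pure plaquette}].
$$
If $C$ avoids $X$, we have shown that $|\Psi_C|\le c_2s\delta\beta^{|C|}$. For any $C$, (17) gives $\|\Psi_C\|\le A_0\beta^{|C|}$ with $A_0=rn_f+2+J_\square\beta^{-4}$. Writing $A_1=A_0e^{A_0}$, we obtain
$$
\|e^{\Psi_C}-1\|\le\begin{cases}\eta\,\beta^{|C|}&\text{if $C$ avoids $X$,}\\ A_1\beta^{|C|}&\text{otherwise.}\end{cases} \tag{21}
$$
The constant $A_1$ is independent of $M$, $\Gamma$ and $N$. We may therefore take $\nu=e^{-2A_1}$ in (15).

Let $n_b$ be the number of broken plaquettes. Equation (16) becomes $Z_L={\cal N}_L{\cal Z}_L$, where
$$
{\cal N}_L=\Bigl[N(\alpha_Na_0)^de^{J_\square d(d-1)/2}\Bigr]^{L^d}\exp\sum_C\Phi_C^0,
$$
$$
{\cal Z}_L=\sum_{\sigma,\,{\cal C}}e^{-J_\square n_b}\prod_e\frac{a_{\sigma_e}}{a_0}\ \Bigl\langle\prod_{\sigma_e=0}R(\theta_e)\prod_{C\in{\cal C}}\bigl(e^{\Psi_C}-1\bigr)\Bigr\rangle, \tag{22}
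$$
and ${\cal C}$ runs over all families of distinct connected bond sets. The factor ${\cal N}_L$ never vanishes. By (17), $L^{-d}\ln|{\cal N}_L|$ converges uniformly to a harmonic function $F_0$.

It remains to identify (22) with a contour model. Call a site $x$ *bad* unless all bonds in the cube $x+[-1,1]^d$ share one nonzero color. Give the label 0 to the bad sites and to the sites of the sets in ${\cal C}$. Label every other site by the color of its cube. The cubes of touching sites share a bond, so this is a labeling.

Given the labeling, the color of any bond with an endpoint of nonzero label is determined. Every other bond lies within one contour. So does each bond of color 0, each broken plaquette and each $C\in{\cal C}$. The conditions on $\sigma$ and ${\cal C}$ inside a contour involve only that contour and the labels touching it, and the spins in different contours are independent. Hence the sum factorizes. Assigning each bond to its lower endpoint, we obtain (5) with the $q_t$ of (13). The weights $\rho(Y)$ are holomorphic and translation invariant, and for short contours they do not depend on $L$.

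Consider a term of $\rho(Y)$ with $n_b$ broken plaquettes, $n_0$ bonds of color 0 and family ${\cal C}$. By (15), its modulus is at most
$$
2^{d|Y|}\,e^{-J_\square n_b}\,\nu^{n_0}\prod_{C\in{\cal C}}\|e^{\Psi_C}-1\|.
$$
The cube of a bad site contains a broken plaquette, so $|Y|\le3^dn_b+2\sum_{C\in{\cal C}}|C|$. If $n_b\ge1$, the definition of $J_\square$ supplies a factor $\eta$. If $n_b=0$, then $Y$ avoids $X$ and ${\cal C}$ is nonempty, so (21) supplies this factor. In both cases the term is at most
$$
\eta\,e^{-\kappa|Y|}\,2^{d|Y|}\,\nu^{n_0}\prod_{C\in{\cal C}}A_C(\beta e^{2\kappa})^{|C|},
$$
where $A_C=1$ if $C$ avoids $X$, and $A_C=A_1$ otherwise. By (18), the sum of the last product over ${\cal C}$ is at most $e^{|Y|+2n_0A_1}=e^{|Y|}\nu^{-n_0}$. There are at most $(r+1)^{d|Y|}$ colorings. By the choice of $\kappa$, we conclude that $|\rho(Y)|\le\eta e^{-\tau|Y|}$.

Lemma 2 now applies. Put $F_t={\rm Re}\,f_t/(ds)$. By (13) and $\eta=O(s\delta)$, we have $F_t={\rm Re}\,H_t+O(\delta)$ in $C^1(\overline\Omega)$. For small $\delta$, the family is thus within $\varepsilon$ of $({\rm Re}\,h_t)$. It is also generic, since we may assume from the outset that $\varepsilon$ is small. On compact subsets of $\Omega\setminus{\cal D}(F)$, the partition function has no zeros for large $L$, and (3) holds.

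For $d=1$ the same conclusion is more direct. Use $P_t=2\cos(\Gamma^t\vartheta)$ in (12), with $n_f=1$, and take $\nu=s\delta$. The transfer matrix eigenvalues are $N\alpha_Na_0$ times the Fourier coefficients of the bracket in (14), and (15) for a single bond gives $|\hat R|\le\nu$. The two coefficients at $\pm\Gamma^t$ have a common value $\ell_t=a_t/a_0+O(s\delta)$. All the others are $O(\delta)$. Hence
$$
Z_L=(N\alpha_Na_0)^L\Bigl[\,2\sum_t\ell_t^L+O(N2^{-L})\Bigr],
$$
and we take $F_0=\ln|N\alpha_Na_0|$ and $F_t=s^{-1}\ln|\ell_t|$.

Lastly, for any $d$, we show that zeros accumulate at every $\zeta_0\in{\cal D}(F)$. Suppose that a disk about $\zeta_0$ were free of zeros for infinitely many $L$. For these $L$, the functions $L^{-d}\ln|Z_L|$ are harmonic in the disk and bounded above by $\ln N+d|K|$. They converge on a dense subset by (3). By Harnack's theorem, a subsequence converges to a harmonic function, which by continuity equals $F_0+ds\max_tF_t$. But this function is not differentiable at $\zeta_0$, because two dominant gradients differ there. This contradiction completes the proof of the theorem. $\square$

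The theorem gives a precise connection between 1D and higher-dimensional CT phase diagrams. Take any generic piece of a 1D diagram on which the competing eigenvalues $\lambda_t$ are analytic and nonzero. After a translation, put $h_t=\ln\lambda_t$. A small copy of this piece then occurs in the clock model in every dimension.

This applies to the triple points of the $Z_6$ chain itself. In the notation of Ref. [3], let $u=e^{-K/2}=|u|e^{i\theta}$, and put $v=|u|+|u|^{-1}$. The conditions $|\lambda_1|=|\lambda_{34}|$ and $|\lambda_1|=|\lambda_2|$ read
$$
\cos\theta=\frac1{2v},\qquad 2(v^3-3v)\cos\theta+4\cos2\theta+\cos4\theta=0 .
$$
Along the first curve, the left side of the second equation equals $v^2-6+1/(2v^4)$, whose zero in $v>2$ is simple. The two curves therefore cross transversally, and the triple points are generic.

Some condition on gradients is needed, because the number of dominant eigenvalues alone does not determine $n_c$, contrary to the general rule stated in Ref. [3]. For example, the $Z_4$ chain has eigenvalues $2\cosh K\pm2$ and $2\sinh K$. All three have equal modulus along the whole line ${\rm Im}\,K=\pi/2$, where ${\cal B}$ is a single smooth curve.

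Our results concern periodic boundary conditions. The threshold $N_0$ produced by the proof is very large, and we have not estimated the values of $y$. The proof therefore does not decide the conjectures of Ref. [3] for the 2D $Z_6$ model or the Ising models, whose commensurate energies leave no room for the argument of Lemma 1.
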